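\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Wlow}{W_{\mathrm{low}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\pop}{pop}

\title{Infinite Automaton Groups Can Have Finite Orbits on All Computable Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an infinite automaton group under which every ultimately periodic $\omega$-word has a finite orbit. This solves an open problem of D'Angeli, Francoeur, Rodaro and Wächter. The group is contracting, and in fact every computable $\omega$-word has a finite orbit. By passing to the dual, we obtain an infinite torsion semigroup generated by a complete reversible automaton, which answers a question of Francoeur and Mitrofanov. We also determine exactly how hard it is to find an infinite orbit: an oracle computes a word with an infinite orbit for every infinite automaton group if and only if it computes a completion of Peano arithmetic.
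\end{abstract}

\section{Introduction}

Finite automata provide some of the simplest solutions to Burnside's problem, the best known being Grigorchuk's infinite torsion group. A group generated by an automaton comes with an action on the $\omega$-words over its alphabet, that is, on the boundary of a rooted tree, and much of the theory relates the group to the orbits of this action (see \cite{Nek}). A basic link was found by D'Angeli, Francoeur, Rodaro and Wächter \cite{DFRW1}: if the group is infinite, then so is one of these orbits. Their proof uses the dual automaton, in which letters and states trade places, and obtains the word with an infinite orbit by compactness. In the familiar examples, however, a periodic word will do. Does every infinite automaton group have a periodic, or at least an ultimately periodic, word with an infinite orbit?

This question was posed in \cite[Open Problem~5.8]{DFRW2}. Francoeur and Mitrofanov \cite[Section~6]{FM} ask it in the equivalent form of a Burnside problem: can a complete reversible automaton generate an infinite torsion semigroup? They prove that such a semigroup is the only possible way for a reversible automaton to generate an infinite semigroup without a free subsemigroup of rank two. Ultimately periodic words with infinite orbits are known to exist in several cases. These include binary alphabets \cite{Kli}, automata that are reversible but not bireversible \cite{GKP,DFRW2}, and reversible automata acting transitively on an alphabet of prime size \cite{KPS,GK}. They also include automata of bounded activity, for which the words with an infinite orbit form an $\omega$-regular language \cite{BW}; this result has since been extended to certain semigroups \cite{DRW} and to bounded automatic actions \cite{Bar}. Negative examples were known for non-invertible automata \cite[Counter-Example~5.7]{DFRW2} and for subgroups of automaton groups \cite[Example~5.7]{FM}, but not for the group generated by all states of an invertible automaton.

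We show that ultimately periodic words do not suffice, and that computable words do not suffice either. More precisely, we construct an infinite contracting automaton group under which every computable $\omega$-word has a finite orbit (Corollary~\ref{cor:computable}). In particular, the regularity results just mentioned do not extend from bounded automata to contracting groups. On the dual side, we obtain an infinite torsion semigroup generated by a reversible automaton, which can even be chosen strongly connected and of prime size (Corollary~\ref{cor:burnside}). This automaton is not invertible, and we do not settle the Burnside problem for \emph{groups} generated by bireversible automata.

From the point of view of computability, the result is optimal. For every non-empty $\Pi^0_1$ class, there is an automaton group for which finding a word with an infinite orbit is exactly as hard as finding a member of the class (Theorem~\ref{thm:muchnik}). Conversely, the argument of \cite{DFRW1} shows that the words with an infinite orbit always contain a non-empty $\Pi^0_1$ class if the group is infinite. Together, these facts characterize the oracles that can always find an infinite orbit (Corollary~\ref{cor:PA}).

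Our starting point is the key idea of \cite{DFRW1}: the orbit of an $\omega$-word is controlled by the dual action of its prefixes on state sequences. In Section~\ref{sec:stacks}, we design this dual action so that it operates two stacks. A prefix that pops a wrong symbol maps the entire group to a finite set, and hence no word with this prefix has an infinite orbit. In Section~\ref{sec:orbits}, we let the stacks hold the tape of a Turing machine and apply Jeandel's strengthening \cite{Jea} of Hooper's theorem on immortal configurations \cite{Hoo}. Computations have been encoded in sections before, by Gillibert \cite{Gil} and by Bartholdi and Mitrofanov \cite{BM}. There, one follows specially prepared group elements, whereas we have to control all elements at once. We store a stack by repeatedly interleaving periodic patterns, as in a Toeplitz sequence \cite{JK}, and we keep the two stacks apart by using different primes, an idea going back to Minsky \cite{Min}.

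\section{Preliminaries}

\paragraph{Words and Computability.}
For a finite alphabet $\Sigma$, the sets of finite words, non-empty finite words and right-infinite words are $\Sigma^*$, $\Sigma^+$ and $\Sigma^\omega$. The elements of $\Sigma^\omega$ are called \emph{$\omega$-words}, and those of the form $uv^\omega = uvv\cdots$ are \emph{ultimately periodic}. Maps between alphabets are applied to words letter by letter.

An $\omega$-word $\alpha$ is \emph{computable} if its $n$-th letter is a computable function of $n$. It \emph{computes} $\beta$ if $\beta$ is computable with oracle $\alpha$. Two sets of $\omega$-words are \emph{Muchnik equivalent} if every member of either set computes some member of the other. A \emph{$\Pi^0_1$ class} is the set of $\omega$-words all of whose finite prefixes belong to a given decidable language.

\paragraph{Automata and Orbits.}
An \emph{automaton} $\T = (Q, \Sigma, \delta)$ has a finite set $Q$ of states, a finite alphabet $\Sigma$ and, for all $q \in Q$ and $a \in \Sigma$, exactly one transition
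\[
  q \xrightarrow{\;a/a^q\;} q|_a
\]
with $a^q \in \Sigma$ and $q|_a \in Q$. Thus, all our automata are deterministic and complete. We use right actions and extend the notation to state sequences and words by
\[
  a^{\bm{q}\bm{r}} = (a^{\bm{q}})^{\bm{r}}, \quad
  (\bm{q}\bm{r})|_a = \bm{q}|_a \, \bm{r}|_{a^{\bm{q}}}, \quad
  (au)^{\bm{q}} = a^{\bm{q}} u^{\bm{q}|_a}, \quad
  \bm{q}|_{au} = (\bm{q}|_a)|_u .
\]
We call $\bm{q}|_u$ the \emph{section} of $\bm{q}$ at $u$. The maps $u \mapsto u^{\bm{q}}$ with $\bm{q} \in Q^+$ form the semigroup $\mathscr{S}(\T)$. If every state permutes $\Sigma$, then $\T$ is a \emph{$G$-automaton} and these maps generate the \emph{automaton group} $\mathscr{G}(\T)$. This group is \emph{contracting} if it has a finite subset that contains, for each group element, its sections at all sufficiently long words.

The \emph{orbit} of a finite or infinite word $u$ is $\{ u^{\bm{q}} \mid \bm{q} \in Q^* \}$. For a $G$-automaton, it is finite if and only if the orbit under $\mathscr{G}(\T)$ is. We write $I(\T)$ for the set of $\omega$-words with an infinite orbit. The orbit of an $\omega$-word is at least as large as the orbit of any of its prefixes.

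\paragraph{Dual Automaton.}
The \emph{dual} $\partial\T$ has state set $\Sigma$, alphabet $Q$ and the transitions $a \xrightarrow{q/q|_a} a^q$. Its semigroup consists of the maps $\bm{q} \mapsto \bm{q}|_u$ on $Q^*$ with $u \in \Sigma^+$, and it is finite if and only if $\mathscr{S}(\T)$ is \cite[Proposition~3.1]{DFRW1}. We write $u \equiv v$ if $u, v \in \Sigma^*$ induce the same map. This relation is decidable, since it is the equivalence of two states of finite automata.

An automaton is \emph{reversible} if it is the dual of a $G$-automaton $\T$. It is then strongly connected if and only if $\mathscr{G}(\T)$ is transitive on $\Sigma$. A semigroup element \emph{has torsion} if it has only finitely many powers, and a \emph{torsion semigroup} consists of such elements.

The following counting argument is taken from the proof of \cite[Proposition~3.1]{DFRW1}.

\begin{lemma}\label{lem:counting}
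If $\alpha \in \Sigma^\omega$ has a finite orbit, then its prefixes lie in finitely many classes of $\equiv$. In particular, if $u^\omega$ has a finite orbit, then $u$ has torsion in $\mathscr{S}(\partial\T)$.
\end{lemma}
\begin{proof}
Let $k$ be the size of the orbit of $\alpha$ and let $u$ be a prefix of $\alpha$. The orbit of $u$, with the transitions $v \xrightarrow{q/q|_v} v^q$, is an automaton over $Q$ with at most $k$ states. Its state $u$ induces the map $\bm{q} \mapsto \bm{q}|_u$. Up to isomorphism, there are only finitely many such automata.
\end{proof}

\paragraph{Wreath Recursions.}
Let $W$ be a group. A \emph{recursion} $M$ over $W$ consists of a finite alphabet $X$, a right action $x \mapsto x^g$ of $W$ on $X$, and sections $g|_x \in W$ satisfying
\begin{equation}\label{eq:cocycle}
  (gh)|_x = g|_x \, h|_{x^g} \qquad (g, h \in W,\ x \in X).
\end{equation}
Equivalently, it is a homomorphism $W \to W \wr \operatorname{Sym}(X)$. A recursion is like a $G$-automaton with the possibly infinite state set $W$, and it defines an action on words and sections at words by the same formulas. We regard an endomorphism of $W$ as a recursion with a single letter.

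For $S \subseteq W$, we let
\[
  M(S) = \{ g|_x \mid g \in S,\ x \in X \}.
\]
If $M'$ is a second recursion, with alphabet $X'$, the \emph{composition} $M'M$ has the alphabet $X \times X'$ and is given by
\[
  (x, x')^g = \bigl(x^g, (x')^{g|_x}\bigr), \qquad g|_{(x,x')} = (g|_x)|_{x'} .
\]
So $M$ is applied first, and $M'M(S) = M'(M(S))$.

\paragraph{Coarse Inclusion.}
For $S, S' \subseteq W$, we write $S \preceq S'$ if $S \subseteq E S' E$ for some finite set $E \subseteq W$. This relation is transitive, and $S_1, S_2 \preceq S'$ implies $S_1 \cup S_2 \preceq S'$. A finite set $S$ satisfies $S \preceq S'$ for every non-empty $S'$. If $S \preceq S'$ and $S'$ is finite, then so is $S$. Finally, \eqref{eq:cocycle} shows
\[
  S \preceq S' \implies M(S) \preceq M(S')
\]
for every recursion $M$. We will use these facts without further mention.

\paragraph{Stacks and Programs.}
We work with two stacks over a finite alphabet $\Gamma$ and name them after the primes $3$ and $7$. The \emph{operations} are $\push_p(\gamma)$ and $\pop_p(\gamma)$ for $p \in \{3, 7\}$ and $\gamma \in \Gamma$. The former puts $\gamma$ on top of stack $p$. The latter removes the top symbol of stack $p$ if this symbol is $\gamma$, \emph{fails} if it is a different symbol, and does nothing if the stack is empty. One should think of an empty stack as one whose content is unknown.

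A \emph{program} is a non-empty finite set $C$ of \emph{commands}, each of which is a non-empty finite sequence of operations. A \emph{run} of $C$ is a word in $C^\omega$ such that no operation fails when its commands are executed in order, starting from two empty stacks.

\section{Automaton Groups Can Operate Two Stacks}\label{sec:stacks}

In this section, we turn a program into an automaton group whose infinite orbits lie exactly over the runs of the program (Theorem~\ref{thm:simulation}). We fix the stack alphabet $\Gamma$ throughout.

Let $B_p = \{p\} \times \Gamma \times \{1, 2\}$ for $p \in \{3, 7\}$, and let $\Lambda$ be the elementary abelian $2$-group with basis $B_3 \sqcup B_7$, written multiplicatively. All recursions will be over the free product
\[
  W = \Lambda * \langle t \rangle
\]
of $\Lambda$ with an infinite cyclic group. We call $t$ and $t^{-1}$ \emph{steps}, the elements of $\Lambda$ \emph{marks}, and a finite word of steps and marks a \emph{walk}. The \emph{height} is the homomorphism $\hgt \colon W \to \Z$ with $\hgt(t) = 1$. We write $g \mapsto \overline{g}$ for the automorphism that inverts $t$ and fixes all marks. A \emph{character} is a homomorphism $\chi \colon \Lambda \to \{\pm 1\}$.

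Informally, a push stretches a walk and inserts a pattern of marks into each step, and a pop shrinks the walk so that the pattern disappears. To test a pattern, we reverse the direction of the walk at its marks. If the test fails, the walk is trapped in a short interval, and shrinking it once more leaves only finitely many possibilities.

\paragraph{Three Kinds of Recursions.}
Since $W$ is a free product, a recursion can be defined separately on $t$ and on $\Lambda$. In each of the following cases, the formulas for the marks $\mu$ clearly define a homomorphism on $\Lambda$.

The \emph{decimation} $D_m$ has the alphabet $\Z/m\Z$ and is given by
\[
  x^t = x + 1, \quad x^\mu = x, \quad
  t|_x = \begin{cases} t & \text{if } x = -1, \\ 1 & \text{otherwise,} \end{cases} \quad
  \mu|_x = \begin{cases} \mu & \text{if } x = 0, \\ 1 & \text{otherwise.} \end{cases}
\]

For $p \in \{1, 3, 7\}$ and a character $\chi$, the \emph{fold} $F_{p,\chi}$ has the alphabet $\Z/p\Z \times \{\pm 1\}$ and is given by
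\begin{align*}
  (x, s)^t &= (x + 1, s), & t|_{(x,s)} &= t^s, \\
  (x, s)^\mu &= \begin{cases} (x, \chi(\mu)s) & \text{if } x = 0, \\ (x, s) & \text{otherwise,} \end{cases}
  & \mu|_{(x,s)} &= \mu .
\end{align*}

Finally, let $L \geq 1$, let $R \subseteq \Z/L\Z$ satisfy $R = -R$ and $0 \notin R$, and let $\lambda \in \Lambda$. For $n \in \Z$, put $f(n) = \lambda$ if the residue of $n$ is in $R$, and $f(n) = 1$ otherwise. The \emph{substitution} with data $(L, R, \lambda)$ is the endomorphism $\varphi$ of $W$ that fixes all marks and satisfies
\[
  \varphi(t) = t f(1) \, t f(2) \cdots t f(L).
\]
From $f(L) = 1$, $R = -R$ and $\lambda^2 = 1$, we get $\overline{\varphi(t)} = \varphi(t)^{-1}$ and therefore
\begin{equation}\label{eq:bar}
  \overline{\varphi(g)} = \varphi(\overline{g}) \qquad (g \in W).
\end{equation}

Our first lemma will allow an operation on one stack to pass through the content of the other.

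\begin{lemma}\label{lem:commute}
Let $\varphi$ be the substitution with data $(L, R, \lambda)$ and let $S \subseteq W$.
\begin{enumerate}
\item Suppose that $\gcd(m, L) = 1$ and $mR = R$. Then there are elements $c_x \in W$ for $x \in \Z/m\Z$, with $c_0 = 1$, such that
\[
  (Lx)^{\varphi(g)} = L \cdot x^g \quad\text{and}\quad
  \varphi(g)|_{Lx} = c_x^{-1} \, \varphi(g|_x) \, c_{x^g}
\]
hold in $D_m$ for all $g$ and $x$. In particular, $D_m \varphi(S) \preceq \varphi D_m(S)$.
\item Suppose that $\gcd(p, L) = 1$ and $\chi(\lambda) = 1$. Then $\varphi(g)|_{(Lx,s)} = \varphi(g|_{(x,s)})$ holds in $F_{p,\chi}$ for all $g$, $x$ and $s$. In particular, $F_{p,\chi} \varphi(S) = \varphi F_{p,\chi}(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first equation follows from $\hgt(\varphi(g)) = L \hgt(g)$. For integers $a \leq b$, put $[a, b] = t f(a+1) \cdots t f(b)$ and $[b, a] = [a, b]^{-1}$. For all integers $a, b, c$, we then have
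\[
  [a,b][b,c] = [a,c], \qquad [a+L, b+L] = [a,b], \qquad [La, Lb] = \varphi(t)^{b-a}.
\]
For $x \in \Z$, let $c_x = [\, L \lfloor x/m \rfloor, \lfloor Lx/m \rfloor \,]$. This element depends only on $x$ modulo $m$, and $c_0 = 1$. By \eqref{eq:cocycle}, it suffices to check the second equation for $t$ and for marks.

When we read $\varphi(t) = [Lx, L(x+1)]$ from the letter $Lx$, the factor $t f(n)$ contributes $t f(n)$ to the section if $m$ divides $n$, and it contributes $1$ otherwise. Since $f(mj) = f(j)$, we obtain
\begin{align*}
  \varphi(t)|_{Lx} &= [\, \lfloor Lx/m \rfloor, \lfloor L(x+1)/m \rfloor \,] \\
  &= c_x^{-1} \, [\, L \lfloor x/m \rfloor, L \lfloor (x+1)/m \rfloor \,] \, c_{x+1}
   = c_x^{-1} \, \varphi(t|_x) \, c_{x+1}.
\end{align*}
For a mark $\mu$, both sides equal $\mu$ if $m$ divides $x$, and both equal $1$ otherwise. The last claim follows because every letter has the form $Lx$.

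(b) No mark of the walk $\varphi(t)$ changes the sign. Hence $\varphi(t)$ maps $(Lx, s)$ to $(L(x+1), s)$, and its section there is $\varphi(t^s)$ by \eqref{eq:bar}. A mark changes the sign at $(Lx, s)$ if and only if it does so at $(x, s)$. The claim follows from \eqref{eq:cocycle}.
\end{proof}

We call an element of $W$ \emph{low} if it is represented by a walk all of whose prefixes have a height between $-56$ and $56$. Let $\Wlow$ be the set of low elements, and fix
\[
  N = 169.
\]

\begin{lemma}\label{lem:low}
The set $D_N(\Wlow)$ is finite.
\end{lemma}
\begin{proof}
Let $H$ be generated by the subgroups $t^n \Lambda t^{-n}$ with $|n| \leq 56$. Every low element lies in $H t^k$ for some $|k| \leq 56$, so $\Wlow \preceq H$. The group $H$ fixes every letter $x$ of $D_N$, and thus $h \mapsto h|_x$ is a homomorphism on $H$. It is trivial on $t^n \Lambda t^{-n}$ unless $x + n \equiv 0 \pmod N$, which happens for at most one $n$ with $|n| \leq 56$. Its image is therefore finite.
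\end{proof}

\paragraph{Layers.}
The patterns that we insert are given by
\begin{align*}
  L_3 &= 24, & R_3 &= \{1, 2, 4, 7, 10, 14, 17, 20, 22, 23\} \subseteq \Z/24\Z, \\
  L_7 &= 28, & R_7 &= \{1, 3, 9, 19, 25, 27\} \subseteq \Z/28\Z.
\end{align*}
They have the following three properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} We have $R_p = -R_p$, $7R_3 = R_3$ and $3R_7 = R_7$. Moreover, $N \equiv 1 \pmod{L_p}$.
\item\label{R2} The set $R_p$ contains no multiple of $p$, and it contains an odd number of elements from every other residue class modulo $p$ (five if $p = 3$ and one if $p = 7$).
\item\label{R3} The lengths of the intervals into which $R_p$ cuts the interval from $0$ to $L_p$ have alternating sum zero:
\begin{align*}
  1 - 1 + 2 - 3 + 3 - 4 + 3 - 3 + 2 - 1 + 1 &= 0, \\
  1 - 2 + 6 - 10 + 6 - 2 + 1 &= 0.
\end{align*}
\end{enumerate}
For $\lambda \in B_p$, let $\varphi_\lambda$ be the substitution with data $(L_p, R_p, \lambda)$. We call it the \emph{$p$-layer} with mark $\lambda$. The \emph{blank layer} $\beta_p$ is the substitution with data $(L_p/p, \emptyset, 1)$; its mark is $1$. Thus, $\beta_3(t) = t^8$ and $\beta_7(t) = t^4$.

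The next lemma describes what happens when a $p$-layer meets a recursion that does not commute with it.

\begin{lemma}\label{lem:layer}
Let $p \in \{3, 7\}$ and $\lambda \in B_p$, and let $\chi$ be a character. Let $g \in W$, $s \in \{\pm 1\}$ and $0 \neq x \in \Z/p\Z$.
\begin{enumerate}
\item If $\chi(\lambda) = -1$, then $F_{1,\chi} \varphi_\lambda(W) \subseteq \Wlow$.
\item In $F_{p,\chi}$, the section $\varphi_\lambda(g)|_{(0,s)}$ belongs to $\varphi_\lambda F_{1,\chi}(\{g\})$.
\item In $F_{p,\chi}$, the section $\varphi_\lambda(g)|_{(x,s)}$ is low if $\chi(\lambda) = -1$. If $\chi(\lambda) = 1$, it equals $\varphi_\lambda(g)$ for $s = 1$ and $\varphi_\lambda(\overline{g})$ for $s = -1$.
\item In $D_p$, we have $\varphi_\lambda(g)|_0 = \beta_p(g)$ and $\varphi_\lambda(g)|_x \in \langle w_x \rangle$, where $w_x = \varphi_\lambda(t)|_x$. If $\chi(\lambda) = -1$, then $F_{p,\chi}(\langle w_x \rangle) \subseteq \Wlow$.
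\end{enumerate}
\end{lemma}
\begin{proof}
We write $\varphi_\lambda(g)$ as a product of \emph{blocks} $\varphi_\lambda(t)^{\pm 1}$ and of the \emph{old marks}, which come from a walk for $g$. Every block has $L_p \leq 28$ steps, and its height is divisible by $p$.

(a) The sign changes at every $\lambda$ inside a block. By \ref{R3}, all sections of a block have height zero. So no prefix of the resulting walk has a height of absolute value greater than $28$.

(b) If we start at residue $0$, then \ref{R2} shows that the marks $\lambda$ inside the blocks are read at non-zero residues. They leave the sign unchanged, and the section of $\varphi_\lambda(t)$ at $(0, s)$ is $\varphi_\lambda(t^s)$. All old marks are read at residue $0$ and change the sign exactly as in $F_{1,\chi}$.

(c) We begin with an observation. Suppose that a walk $v$ with at most $28$ steps interchanges two letters $(y, 1)$ and $(y, -1)$ of $F_{p,\chi}$, and let $d = \hgt(v|_{(y,1)})$. Changing the initial sign inverts every step of a section. Hence both $v|_{(y,s)}$ and $v^{-1}|_{(y,s)} = (v|_{(y,-s)})^{-1}$ have height $sd$. Now read, starting from $(y, s)$, any product of copies of $v^{\pm 1}$ and of marks that fix both letters. The successive copies of $v^{\pm 1}$ contribute the heights $sd, -sd, sd, \dots$ to the section. As $|d| \leq 28$, the section of every prefix of this product is low.

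Starting from $(x, s)$, all old marks are read at residue $x$ and do not change the sign. If $\chi(\lambda) = 1$, the sign never changes and the claim follows from \eqref{eq:bar}. If $\chi(\lambda) = -1$, then $\varphi_\lambda(t)$ changes the sign once for every $r \in R_p$ with $r \equiv -x \pmod p$. By \ref{R2}, it interchanges $(x, 1)$ and $(x, -1)$, and the observation applies.

(d) Starting from the letter $0$, all old marks are kept, all marks $\lambda$ inside the blocks are erased, and each block keeps $L_p/p$ steps. This gives $\beta_p(g)$. Starting from $x$, all old marks are erased, and the section is $w_x^{\hgt(g)}$.

By \ref{R2}, the element $w_x$ is given by a walk with $L_p/p$ steps, all equal to $t$, and an odd number of marks, all equal to $\lambda$. In $v = w_x^p$, each of these marks is repeated $p$ times. Since $L_p/p$ is coprime to $p$, the heights of the $p$ copies cover every residue modulo $p$ exactly once. If $\chi(\lambda) = -1$, it follows that $v$ interchanges $(y, 1)$ and $(y, -1)$ for every $y \in \Z/p\Z$. The walk $v$ has $L_p$ steps, and every power of $w_x$ is a prefix of a power of $v$ or $v^{-1}$. The observation completes the proof.
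\end{proof}

\paragraph{Towers and Tests.}
A \emph{tower} is a finite, possibly empty, sequence of layers $\varphi_1, \dots, \varphi_k$. We denote it and the endomorphism $\varphi_1 \circ \dots \circ \varphi_k$ by the same symbol $\Phi = \varphi_1 \cdots \varphi_k$. The \emph{$p$-content} of $\Phi$ is the sequence of the marks of its $p$-layers, from left to right.

For $p \in \{3, 7\}$, a \emph{$p$-character} is a character that is trivial on all basis elements outside $B_p$. For such a character $\chi$, we define the \emph{test}
\[
  T_{p,\chi} = D_N F_{p,\chi}.
\]
By \ref{R1}, Lemma~\ref{lem:commute}(a) applies to $m = N$ and every layer. Together with Lemma~\ref{lem:low}, this shows that every tower $\Phi$ and every $S \subseteq W$ satisfy
\begin{equation}\label{eq:DN}
  D_N \Phi(S) \preceq \Phi D_N(S), \qquad
  D_N \Phi(W) \preceq \Phi(W), \qquad
  |D_N \Phi(\Wlow)| < \infty .
\end{equation}
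If $\Phi$ has no $p$-layer and $\chi$ is a $p$-character, then both parts of Lemma~\ref{lem:commute}, with $m = p$ in part (a), apply to all its layers. In this case, we obtain
\begin{equation}\label{eq:pass}
  D_p \Phi(S) \preceq \Phi D_p(S) \qquad\text{and}\qquad
  T_{p,\chi} \Phi(S) \preceq \Phi T_{p,\chi}(S).
\end{equation}

\begin{lemma}\label{lem:test}
Let $\Phi$ be a tower and let $\chi$ be a $p$-character.
\begin{enumerate}
\item We have $T_{p,\chi} \Phi(W) \preceq \Phi(W)$.
\item If the $p$-content of $\Phi$ starts with two marks on which $\chi$ is $-1$, then $T_{p,\chi} \Phi(W)$ is finite.
\item If $\Phi = \Phi' \varphi_\lambda \Psi$, where $\varphi_\lambda$ is the leftmost $p$-layer, and $\chi(\lambda) = -1$, then
\[
  T_{p,\chi} D_p \Phi(W) \preceq \Phi' \beta_p \Psi(W).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For a tower $\Psi$, put $U_\Psi = D_N F_{1,\chi} \Psi(W)$. If $\chi$ is trivial on the marks of all layers of $\Psi$, then $U_\Psi \preceq \Psi(W)$ by Lemma~\ref{lem:commute}(b) and \eqref{eq:DN}. Otherwise, write $\Psi = \Psi' \varphi_\mu \Psi''$, where $\varphi_\mu$ is the leftmost layer with $\chi(\mu) = -1$. Lemmas~\ref{lem:commute}(b) and~\ref{lem:layer}(a) give $F_{1,\chi} \Psi(W) \subseteq \Psi'(\Wlow)$, so $U_\Psi$ is finite by \eqref{eq:DN}. In both cases, we have $U_\Psi \preceq \Psi(W)$.

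If $\Phi$ has no $p$-layer, then (a) follows from \eqref{eq:pass} and there is nothing else to show. So let $\Phi = \Phi' \varphi_\lambda \Psi$, where $\varphi_\lambda$ is the leftmost $p$-layer. Put $V = \varphi_\lambda \Psi(W)$ if $\chi(\lambda) = 1$, and $V = \Wlow$ otherwise. By \eqref{eq:bar}, the set $\Psi(W)$ is invariant under $g \mapsto \overline{g}$. Hence parts (b) and (c) of Lemma~\ref{lem:layer} show
\[
  F_{p,\chi} \varphi_\lambda \Psi(W) \subseteq \varphi_\lambda F_{1,\chi} \Psi(W) \cup V.
\]
Using \eqref{eq:pass} and \eqref{eq:DN}, we conclude
\[
  T_{p,\chi} \Phi(W) \preceq \Phi' \varphi_\lambda (U_\Psi) \cup \Phi' D_N(V).
\]
Both sets on the right are $\preceq \Phi(W)$, which proves (a). Under the hypothesis of (b), both $U_\Psi$ and $D_N(V)$ are finite, which proves (b).

For (c), we combine \eqref{eq:pass} with Lemma~\ref{lem:layer}(d) and get
\[
  D_p \Phi(W) \preceq \Phi' \beta_p \Psi(W) \cup \bigcup_{x \neq 0} \Phi'(\langle w_x \rangle).
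\]
Now we apply $T_{p,\chi}$. The image of the first set is $\preceq \Phi' \beta_p \Psi(W)$ by (a). For the other sets, \eqref{eq:pass} and Lemma~\ref{lem:layer}(d) give $T_{p,\chi} \Phi'(\langle w_x \rangle) \preceq \Phi' D_N(\Wlow)$, which is finite.
\end{proof}

\paragraph{Pushing and Popping.}
Because Lemma~\ref{lem:test}(b) needs two layers to detect an error, we store every symbol twice. A tower \emph{represents} a pair of stacks if, for both $p$, its $p$-content is
\[
  (p, \gamma_1, 2), (p, \gamma_1, 1), \dots, (p, \gamma_n, 2), (p, \gamma_n, 1),
\]
where $\gamma_1, \dots, \gamma_n$ is the content of stack $p$ from top to bottom.

Fix $p$ and $\gamma$. For $i \in \{1, 2\}$, let $\chi_i$ be the $p$-character that is $-1$ on exactly those elements of $B_p$ whose last component is $i$. Let $\chi_{\neq\gamma}$ be the $p$-character that is $-1$ on exactly those elements of $B_p$ whose middle component is not $\gamma$. To each operation $\theta$, we assign a recursion $M_\theta$ by
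\begin{align*}
  M_{\push_p(\gamma)} &= D_N \, D_N \, \varphi_{(p,\gamma,2)} \, \varphi_{(p,\gamma,1)}, \\
  M_{\pop_p(\gamma)} &= T_{p,\chi_1} \, D_p \, T_{p,\chi_2} \, D_p \, T_{p,\chi_{\neq\gamma}} .
\end{align*}

Suppose that $\Phi$ represents a pair of stacks on which $\theta$ does not fail. We define a tower $\Phi^\theta$ representing the resulting stacks. For $\theta = \push_p(\gamma)$, we let $\Phi^\theta = \varphi_{(p,\gamma,2)} \varphi_{(p,\gamma,1)} \Phi$. For $\theta = \pop_p(\gamma)$, we let $\Phi^\theta = \Phi$ if stack $p$ is empty; otherwise, we replace each of the two leftmost $p$-layers of $\Phi$ by $\beta_p$.

\begin{prop}\label{prop:upper}
Let $\Phi$ represent a pair of stacks. If $\theta$ fails on these stacks, then $M_\theta \Phi(W)$ is finite. Otherwise, $M_\theta \Phi(W) \preceq \Phi^\theta(W)$.
\end{prop}
\begin{proof}
For a push, this follows from \eqref{eq:DN}. Let $\theta = \pop_p(\gamma)$. If stack $p$ is empty, we use \eqref{eq:pass}. If its top symbol is not $\gamma$, then already $T_{p,\chi_{\neq\gamma}} \Phi(W)$ is finite by Lemma~\ref{lem:test}(b). If its top symbol is $\gamma$, we apply Lemma~\ref{lem:test}(a) to $\chi_{\neq\gamma}$ and then Lemma~\ref{lem:test}(c) twice, first to $\chi_2$ and $\lambda = (p,\gamma,2)$ and then to $\chi_1$ and $\lambda = (p,\gamma,1)$.
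\end{proof}

We also need to know that something survives as long as no operation fails. For this, we choose the \emph{base letter} $0$ in every decimation, $(1, 1)$ in every fold, and the only letter in every substitution. The base letter of a composition is the tuple of the base letters of its factors. We define the \emph{rate} $\rho$ to be $1/m$ for $D_m$, to be $1$ for a fold, and to be $L$ for a substitution with data $(L, R, \lambda)$. The rate of a composition is the product of the rates of its factors. Thus, $\rho(M_\theta)$ is $L_p^2/N^2$ or $1/(p^2 N^3)$, and in both cases
\begin{equation}\label{eq:rate}
  0 < \rho(M_\theta) \leq 1/2 .
\end{equation}

\begin{prop}\label{prop:lower}
Let $\Phi$ represent a pair of stacks on which $\theta$ does not fail. If $g \in \Phi(\langle t \rangle)$ fixes the base letter $o$ of $M_\theta$, then
\[
  g|_o \in \Phi^\theta(\langle t \rangle) \qquad\text{and}\qquad \hgt(g|_o) = \rho(M_\theta) \hgt(g).
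\]
\end{prop}
\begin{proof}
An element fixes a letter $(x, x')$ of a composition if and only if it fixes $x$ and its section at $x$ fixes $x'$. We may therefore treat the factors of $M_\theta$ one at a time. Let $\Phi$ now be any tower, and suppose that $g = \Phi(t^n)$ fixes the base letter of the factor under consideration. If $\Phi$ has a $p$-layer, write $\Phi = \Phi' \varphi_\lambda \Psi$, where $\varphi_\lambda$ is the leftmost one.

A substitution adds its layer on the left of $\Phi$ and multiplies the height by its rate.

A decimation $D_m$ divides the height by $m$, because $g$ fixes the letter $0$. If $m = N$, or if $m = p$ and $\Phi$ has no $p$-layer, we apply Lemma~\ref{lem:commute}(a) with $x = 0$ to each layer in turn. We find that $m$ divides $n$ and that $g|_0 = \Phi(t^{n/m})$. If $m = p$ and $\Phi$ has a $p$-layer, the same argument for $\Phi'$ and Lemma~\ref{lem:layer}(d) give $g|_0 = \Phi' \beta_p \Psi(t^n)$.

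Finally, consider $F_{p,\chi}$ for a $p$-character $\chi$. If $\Phi$ has no $p$-layer, then $g|_{(1,1)} = g$ by Lemma~\ref{lem:commute}(b). If it has one and $\chi(\lambda) = 1$, then Lemmas~\ref{lem:commute}(b) and~\ref{lem:layer}(c) give
\[
  g|_{(1,1)} = \Phi' \bigl( (\varphi_\lambda \Psi(t^n))|_{(x,1)} \bigr) = g
\]
for some $x \neq 0$. One of these two cases applies to each of the three folds in a pop that does not fail. Indeed, at the fold with $\chi_{\neq\gamma}$, the $p$-content is empty or starts with $(p, \gamma, 2)$. At the fold with $\chi_2$, it is empty or starts with $(p, \gamma, 1)$. At the fold with $\chi_1$, it is empty or starts with a mark $(p, \gamma', 2)$.
\end{proof}

We can now assemble the automaton.

\begin{thm}\label{thm:simulation}
For every program $C$, there are a $G$-automaton $\T = (Q, \Sigma, \delta)$ generating a contracting group and maps $\pi \colon \Sigma \to C$ and $\iota \colon C \to \Sigma$, with $\pi(\iota(c)) = c$ for all $c$, such that the following hold.
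\begin{enumerate}
\item If $\alpha \in \Sigma^\omega$ has an infinite orbit, then $\pi(\alpha)$ is a run of $C$.
\item If $\xi$ is a run of $C$, then the orbit of the prefix of length $k$ of $\iota(\xi)$ has at least $2^k$ elements for every $k$. In particular, $\iota(\xi)$ has an infinite orbit.
\end{enumerate}
\end{thm}
\begin{proof}
For a command $c = \theta_1 \cdots \theta_n$, let $M_c = M_{\theta_n} \cdots M_{\theta_1}$. Let $X_c$ be the alphabet of $M_c$ and let $\iota(c)$ be its base letter. Together, the $M_c$ define a recursion on the disjoint union $\Sigma = \bigsqcup_{c \in C} X_c$. We let $\pi$ map $X_c$ to $c$.

We first extract a finite automaton. Let $\|g\|$ be the least number of steps in a walk representing $g$. For substitutions and folds, we clearly have $\|g|_x\| \leq \rho \|g\|$, where $\rho$ is the rate. For $D_m$, we claim
\[
  \|g|_x\| \leq \|g\|/m + 2.
\]
To see this, let a walk for $g$ with $\|g\|$ steps start at an integer representing $x$. Cut it at the marks that it places at multiples of $m$. Apart from these marks, a piece leading from $a$ to $b$ has the section $t^{\lfloor b/m \rfloor - \lfloor a/m \rfloor}$. The exponent has absolute value $|b - a|/m$, except for the first and the last piece, where it may be larger by at most one. This proves the claim.

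By composing these estimates and using \eqref{eq:rate}, we find an integer $\kappa \geq 1$ with
\[
  \|g|_a\| \leq \|g\|/2 + \kappa \qquad (g \in W,\ a \in \Sigma).
\]
The set $Q = \{ g \in W \mid \|g\| \leq 2\kappa \}$ is closed under taking sections and contains $\Lambda$ and $t^{\pm 1}$. It is finite because $\Lambda$ is. Hence it is the state set of a $G$-automaton $\T$, and $\mathscr{G}(\T)$ is the group by which $W$ acts on $\Sigma^*$. Moreover, $\|g|_u\| \leq 2^{-|u|} \|g\| + 2\kappa$ shows that $g|_u \in Q$ for all sufficiently long $u$. So $\mathscr{G}(\T)$ is contracting.

(a) Suppose that $\pi(\alpha) = c_1 c_2 \cdots$ is not a run, and choose $k$ such that an operation in $c_1 \cdots c_k$ fails. The empty tower represents the empty stacks, and its image is $W$. Applying Proposition~\ref{prop:upper} to each operation up to the first failing one, we see that $E = M_{c_k} \cdots M_{c_1}(W)$ is finite. Write $\alpha = u\alpha'$ with $|u| = k$. For every $g \in W$, we have $g|_u \in E$ and $\alpha^g = u^g (\alpha')^{g|_u}$. So the orbit of $\alpha$ has at most $|\Sigma|^k |E|$ elements.

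(b) Let $\xi = c_1 c_2 \cdots$ be a run and let $u = \iota(c_1 \cdots c_k)$. Let $n \geq 1$ be minimal such that $t^n$ fixes $u$. Applying Proposition~\ref{prop:lower} to each operation, again starting from the empty tower, we get
\[
  \hgt(t^n|_u) = n \, \rho(M_{c_1}) \cdots \rho(M_{c_k}).
\]
The left-hand side is an integer. By \eqref{eq:rate}, the right-hand side is positive and at most $2^{-k} n$. Thus $n \geq 2^k$, and $n$ is the size of the orbit of $u$ under $\langle t \rangle$.
\end{proof}

\section{Infinite Orbits Can Avoid All Computable Words}\label{sec:orbits}

It remains to choose a program whose runs are complicated. We consider deterministic Turing machines with one two-sided infinite tape, which halt when no transition applies. A \emph{configuration} consists of an arbitrary state and an arbitrary content of the entire tape, indexed relative to the head; we code it as an $\omega$-word in the obvious way. It is \emph{immortal} if the machine never halts when started in it. We use the following result.

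\begin{thm}[Jeandel \cite{Jea}]\label{thm:jeandel}
For every non-empty $\Pi^0_1$ class $P \subseteq \{0,1\}^\omega$, there is a Turing machine whose set of immortal configurations is Muchnik equivalent to $P$. In particular, there is a Turing machine that has an immortal configuration but no computable one.
\end{thm}

Combining it with Theorem~\ref{thm:simulation} yields our main result.

\begin{thm}\label{thm:muchnik}
For every non-empty $\Pi^0_1$ class $P \subseteq \{0,1\}^\omega$, there is a $G$-automaton $\T$ generating an infinite contracting group such that $I(\T)$ is Muchnik equivalent to $P$.
\end{thm}
\begin{proof}
Take the machine from Theorem~\ref{thm:jeandel}, and let $\Gamma$ be the disjoint union of its state set and its tape alphabet. From top to bottom, stack $3$ will hold the cells to the left of the head, and stack $7$ will hold the state, the scanned cell and the cells to the right of the head. For every transition that reads $a$ in state $q$, writes $b$ and enters state $q'$, the program $C$ contains the command
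\begin{align*}
  &\pop_7(q) \pop_7(a) \push_3(b) \push_7(q') && \text{for a right move,} \\
  &\pop_7(q) \pop_7(a) \push_7(b) \push_7(q') && \text{for no move,} \\
  &\pop_7(q) \pop_7(a) \push_7(b) \pop_3(d) \push_7(d) \push_7(q') && \text{for a left move,}
\end{align*}
where the last case gives one command for every tape symbol $d$.

An immortal configuration computes a run: we simulate the machine and record the command that describes each step. Conversely, consider a run. For each stack, list in order the symbols requested by those pops that find this stack empty. The list for stack $7$ starts with a state. Every later pop of a state directly follows a push onto stack $7$, so all other entries of both lists are tape symbols. If a list is finite, extend it by repeating a fixed tape symbol. With these two sequences as the initial stack contents, every pop finds the symbol it requests. The commands then describe an infinite computation, and the sequences form an immortal configuration. Each sequence is computable from the run: it is either ultimately constant or can be read off entry by entry.

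The set of runs of $C$ is therefore Muchnik equivalent to $P$. Let $\T$ be the automaton that Theorem~\ref{thm:simulation} provides for $C$. The maps $\pi$ and $\iota$ show that $I(\T)$ is Muchnik equivalent to the set of runs. In particular, $I(\T)$ is non-empty and $\mathscr{G}(\T)$ is infinite.
\end{proof}

\paragraph{Corollaries.}
If we take a class $P$ without computable members, that is, a machine as in the last sentence of Theorem~\ref{thm:jeandel}, we obtain a negative answer to \cite[Open Problem~5.8]{DFRW2}.

\begin{cor}\label{cor:computable}
There is a $G$-automaton $\T$ generating an infinite contracting group such that every computable $\omega$-word has a finite orbit. In particular, every ultimately periodic word has a finite orbit.
\end{cor}

Every non-empty $\omega$-regular language contains an ultimately periodic word. For this automaton, the set $I(\T)$ is thus non-empty but has no non-empty $\omega$-regular subset, in contrast to the case of bounded automata \cite{BW}.

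Next, we pass to the dual and answer the question of Francoeur and Mitrofanov \cite[Section~6]{FM}. Godin and Klimann \cite{GK} proved that a connected, invertible and reversible automaton with a prime number of states cannot generate an infinite torsion group. Our example shows that the analogue for semigroups is false.

\begin{cor}\label{cor:burnside}
There is a complete reversible automaton that generates an infinite torsion semigroup. It can be chosen to be strongly connected and to have a prime number of states.
\end{cor}
\begin{proof}
Let $\T = (Q, \Sigma, \delta)$ be the automaton from Corollary~\ref{cor:computable}. By construction, it has an identity state $1$. Enlarge $\Sigma$ to an alphabet $\Sigma'$ of prime size, and let every state fix every new letter, with section $1$. Any $\omega$-word containing a new letter has a finite orbit. So all ultimately periodic words still have finite orbits.

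Now add a state that permutes $\Sigma'$ in a single cycle and has the section $1$ at every letter. Call the resulting $G$-automaton $\T'$. No transition enters the new state. Hence the orbit of $a\alpha$ under $\T'$ consists of words $b\alpha^{\bm{q}}$ with $b \in \Sigma'$ and $\bm{q} \in Q^*$, and it is finite whenever $\alpha$ is ultimately periodic.

The dual $\partial\T'$ is reversible and strongly connected, and it has $|\Sigma'|$ states. It generates an infinite semigroup because $\T'$ does. By Lemma~\ref{lem:counting}, every element of this semigroup has torsion.
\end{proof}

\paragraph{Optimality.}
Finally, we show that Theorem~\ref{thm:muchnik} reaches the greatest possible difficulty. The upper bound is an effective reading of the existence proof in \cite{DFRW1}.

\begin{prop}\label{prop:basis}
If $\mathscr{S}(\T)$ is infinite, then $I(\T)$ contains a non-empty $\Pi^0_1$ class.
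\end{prop}
\begin{proof}
Let $K$ be the set of finite words whose prefixes are pairwise inequivalent under $\equiv$. It is decidable and closed under taking prefixes. A shortest word in any class of $\equiv$ belongs to $K$, since $u \equiv uv$ implies $uw \equiv uvw$. As $\mathscr{S}(\partial\T)$ is infinite, so is $K$. By König's lemma, the $\Pi^0_1$ class defined by $K$ is non-empty. By Lemma~\ref{lem:counting}, all its members have infinite orbits.
\end{proof}

An oracle has \emph{PA degree} if it computes a complete consistent extension of Peano arithmetic. These extensions form a non-empty $\Pi^0_1$ class, and each of them computes a member of every non-empty $\Pi^0_1$ class \cite{Sco}.

\begin{cor}\label{cor:PA}
There is a $G$-automaton $\T_0$ generating an infinite contracting group such that, for every oracle $A$, the following statements are equivalent.
\begin{enumerate}
\item $A$ has PA degree.
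\item $A$ computes a member of $I(\T)$ for every $G$-automaton $\T$ generating an infinite group.
\item $A$ computes a member of $I(\T_0)$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\T_0$ be given by Theorem~\ref{thm:muchnik} for the class of complete consistent extensions of Peano arithmetic. Then (c) implies (a). Proposition~\ref{prop:basis} shows that (a) implies (b), and (c) is a special case of (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar}
Laurent Bartholdi.
\newblock Automatic actions I. Bounded automata and orbits.
\newblock arXiv:2606.08101, 2026.

\bibitem{BM}
Laurent Bartholdi and Ivan Mitrofanov.
\newblock The word and order problems for self-similar and automata groups.
\newblock {\em Groups, Geometry, and Dynamics}, 14(2):705--728, 2020.

\bibitem{BW}
Ievgen Bondarenko and Jan Philipp Wächter.
\newblock On orbits and the finiteness of bounded automaton groups.
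\newblock {\em International Journal of Algebra and Computation}, 31(6):1177--1190, 2021.

\bibitem{DFRW1}
Daniele D'Angeli, Dominik Francoeur, Emanuele Rodaro, and Jan Philipp Wächter.
\newblock Infinite automaton semigroups and groups have infinite orbits.
\newblock {\em Journal of Algebra}, 553:119--137, 2020. arXiv:1903.00222.

\bibitem{DFRW2}
Daniele D'Angeli, Dominik Francoeur, Emanuele Rodaro, and Jan Philipp Wächter.
\newblock On the orbits of automaton semigroups and groups.
\newblock {\em Algebra and Discrete Mathematics}, 33(1):1--29, 2022. Numbering as in arXiv:2007.10273.

\bibitem{DRW}
Daniele D'Angeli, Emanuele Rodaro, and Jan Philipp Wächter.
\newblock The finiteness problem for automaton semigroups of extended bounded activity.
\newblock arXiv:2406.20056, 2024.

\bibitem{FM}
Dominik Francoeur and Ivan Mitrofanov.
\newblock On the existence of free subsemigroups in reversible automata semigroups.
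\newblock {\em Groups, Geometry, and Dynamics}, 15(3):1103--1132, 2021. Numbering as in arXiv:1811.04679.

\bibitem{Gil}
Pierre Gillibert.
\newblock An automaton group with undecidable order and Engel problems.
\newblock {\em Journal of Algebra}, 497:363--392, 2018.

\bibitem{GK}
Thibault Godin and Ines Klimann.
\newblock Connected reversible Mealy automata of prime size cannot generate infinite Burnside groups.
\newblock In {\em MFCS 2016}. arXiv:1604.03270.

\bibitem{GKP}
Thibault Godin, Ines Klimann, and Matthieu Picantin.
\newblock On torsion-free semigroups generated by invertible reversible Mealy automata.
\newblock In {\em LATA 2015}. arXiv:1410.4488.

\bibitem{Hoo}
Philip K. Hooper.
\newblock The undecidability of the Turing machine immortality problem.
\newblock {\em Journal of Symbolic Logic}, 31(2):219--234, 1966.

\bibitem{JK}
Konrad Jacobs and Michael Keane.
\newblock 0-1-sequences of Toeplitz type.
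\newblock {\em Zeitschrift für Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 13:123--131, 1969.

\bibitem{Jea}
Emmanuel Jeandel.
\newblock On immortal configurations in Turing machines.
\newblock In {\em Computability in Europe (CiE 2012)}, pages 334--343. Springer, 2012.
\newblock doi:10.1007/978-3-642-30870-3\_34.

\bibitem{Kli}
Ines Klimann.
\newblock Automaton semigroups: the two-state case.
\newblock {\em Theory of Computing Systems}, 58(4):664--680, 2016.

\bibitem{KPS}
Ines Klimann, Matthieu Picantin, and Dmytro Savchuk.
\newblock A connected 3-state reversible Mealy automaton cannot generate an infinite Burnside group.
\newblock In {\em DLT 2015}. arXiv:1409.6142.

\bibitem{Min}
Marvin L. Minsky.
\newblock Recursive unsolvability of Post's problem of ``tag'' and other topics in theory of Turing machines.
\newblock {\em Annals of Mathematics}, 74(3):437--455, 1961.

\bibitem{Nek}
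Volodymyr Nekrashevych.
\newblock {\em Self-similar groups}, volume 117 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, 2005.

\bibitem{Sco}
Dana Scott.
\newblock Algebras of sets binumerable in complete extensions of arithmetic.
\newblock In {\em Recursive Function Theory}, volume 5 of {\em Proceedings of Symposia in Pure Mathematics}, pages 117--121. American Mathematical Society, 1962.

\end{thebibliography}

\end{document}
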